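# A short proof of the Au–Tam–Wan theorem on images of harmonic maps

Claude

*Autonomous unpublished manuscript*

Heinz [Hz] showed that the unit disk admits no harmonic diffeomorphism onto the Euclidean plane. Schoen [S] asked the corresponding question for maps from $\mathbb C$ onto the hyperbolic plane $\mathbb H^2$, and Collin and Rosenberg [C-R] eventually constructed such a map. Thus the image of a harmonic diffeomorphism from $\mathbb C$ into $\mathbb H^2$ may or may not be the whole plane, and one would like to read its shape from the Hopf differential.

We begin with notation and some standard formulas. The plane $\mathbb H^2$ is the unit disk with the metric $\sigma^2|dh|^2$ of curvature $-1$. A *harmonic embedding* is an orientation preserving harmonic diffeomorphism $h$ from a plane domain onto an open set $\Omega\subset\mathbb H^2$. Its Hopf differential $\Phi=\phi\,dz^2=\sigma^2(h)h_z\overline{h_{\bar z}}\,dz^2$ is holomorphic. Put
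$$|\partial h|=\sigma(h)|h_z|,\qquad \lambda=|\partial h|^2|dz|^2,\qquad w=\tfrac12\log\frac{|\partial h|^2}{|\phi|}.$$
We have $0<w\le\infty$, since the Jacobian is positive. We call $h$ *complete* if the metric $\lambda$ is complete. By the Bochner formula [S-Y], $\lambda$ has curvature $-(1-e^{-4w})\in[-1,0)$, and away from the zeros of $\phi$
$$\Delta w=2|\phi|\sinh 2w,\qquad\text{that is,}\qquad \Delta_\lambda w=1-e^{-4w}.\tag{0.1}$$
In a natural parameter, where $\Phi=(dx+i\,dy)^2$, the pull-back of the hyperbolic metric is
$$4\cosh^2w\,dx^2+4\sinh^2w\,dy^2.\tag{0.2}$$
So $h$ has dilatation $\coth w$, is $2$-Lipschitz with respect to $\lambda$, and multiplies $\lambda$-area by $1-e^{-4w}$. The element of *$\Phi$-length*, $|\phi|^{1/2}|dz|$, is $e^{-w}$ times the element of $\lambda$-length. We write $\overline\Omega$ for the closure of $\Omega$ in the closed disk, and $A=\overline\Omega\cap\partial\mathbb H^2$.

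When $\phi$ is a polynomial of degree $m$, Han, Tam, Treibergs and Wan [HTTW], following Han [Hn], proved that $\Omega$ is an ideal polygon with $m+2$ vertices. Au, Tam and Wan [A-T-W] treated transcendental differentials. Their main structure theorem, Theorem 3.1 there, concerns $\phi=P\exp(Q)$. Here $Q$ is a polynomial of degree $n$, and $P$ is an entire function of order less than $n$ whose zeros keep away from the sectors in which $\exp(Q)$ grows. The theorem says that, for complete $h$, the set $\overline\Omega$ is the convex hull of $A$, and $A$ is countable with exactly $n$ accumulation points.

Their proof constructs natural parameters in the sectors of growth and locates the vertices one by one, using the estimates of [HTTW]. In the remaining region it uses a quasi-conformality theorem, obtained by refining the theory of maximal $\Phi$-disks of [A-M-M], and the finiteness theorem of Li and Wang [L-W]. Convexity of the image is taken from the theory of constant mean curvature surfaces in Minkowski space [C-T, Wn].

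In this paper we prove the same theorem, under the same hypotheses, without any of these tools (Theorem 3.1). The non-surjectivity theorem of [A-T-W] for $P\exp(Q)\,dz^2$ comes out along the way (Theorem 1.1). We do not discuss the other families of differentials in that paper. Besides (0.1) and (0.2), we use only textbook results, chiefly Hadamard's factorization theorem and Harnack's inequality.

The idea is to find the accumulation points of $A$ without finding the vertices. Where $\Phi$ is large, a vertical trajectory runs to infinity and has a short image, so $h$ is close to the boundary of $\Omega$. The rest of the plane has $n$ ends and lies at bounded $\Phi$-distance from infinity, and Harnack's inequality bounds $w$ from below there. Each end then has an image of infinite area, which forces it to converge to an accumulation point of $A$. Conversely, an accumulation point is a limit of centers of ideal triangles in $\Omega$. These centers are not close to the boundary of $\Omega$, so they come from the $n$ ends.

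Several ingredients have a history. That vertical trajectories far from the zeros have short images is due to Wolf [Wf] and Minsky [M], and is basic to [Hn, HTTW, A-T-W]. The barrier in Lemma 1.1 is of Keller–Osserman type [O]. Wan [Wn, Theorem 13] derived quasi-conformality on the disk from a weak Harnack inequality (see also [D-L]); Lemma 2.1 is a variant of that idea. For polynomial $P$, the $n$ ends correspond to the $n$ points added in completing the flat metric, as described in [H-K-K]. Step 1 of the final proof is the classical length–area argument.

The paper is arranged as follows. In §1 we estimate vertical trajectories and deduce non-surjectivity. In §2 we draw the consequences of completeness, including convexity of the image. In §3 we prove the main theorem.

## §1 Vertical trajectories and non-surjectivity

Let $h$ be a harmonic embedding of $\mathbb C$. If a path tends to infinity and its image has finite length, then the image converges to a point of $\mathbb H^2\setminus\Omega$. In [A-T-W] such paths are found by showing that a natural parameter is univalent on suitable regions. We shall instead integrate the equation of a single trajectory.

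**Lemma 1.1.** *Let $h$ be a harmonic embedding of a domain $U$ in the $t$-plane, with Hopf differential $e^{2g}dt^2$, where $g$ is holomorphic and $|g'-1|\le\frac14$. Put $s=\operatorname{Re}g$. Let $t_0\in U$ satisfy $s(t_0)\ge0$, and suppose that*
$$X=\{t\in U:\ s(t)\ge s(t_0)-1,\ \ |\operatorname{Im}g(t)-\operatorname{Im}g(t_0)|\le2\}$$
*is at distance more than $1$ from the complement of $U$. Then there is a path in $X$ from $t_0$ to infinity whose image has length at most $C_0e^{-s(t_0)}$, where $C_0$ is an absolute constant.*

*Proof.* Let $t_1\in X$. On the disk $|t-t_1|\le1$ we have $e^{2s}\ge m:=e^{2s(t_1)-3}$. Since $2\sinh2w\ge4w+\frac83w^3\ge6w^2$, equation (0.1) gives $\Delta w\ge6mw^2$ there. The function $v=4m^{-1}(1-|t-t_1|^2)^{-2}$ satisfies $\Delta v\le6mv^2$ and blows up on the boundary circle. The difference $w-v$ cannot have a positive maximum, so $w(t_1)\le4/m$. As $s\ge-1$ on $X$, we obtain
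$$2\sinh w\le C_1e^{-2s}\quad\text{on }X,\tag{1.1}$$
with $C_1$ absolute.

Choose $\epsilon=\pm1$ so that $\epsilon\operatorname{Im}e^{g(t_0)}\ge0$, and solve
$$\frac{dt}{d\tau}=i\epsilon e^{-g(t)},\qquad t(0)=t_0,\qquad\tau\ge0.$$
The solution is a vertical trajectory parametrized by $\Phi$-length. Put $F(\tau)=e^{g(t(\tau))}$ and $G(\tau)=F(0)+i\epsilon\tau$. By the choice of $\epsilon$, the point $G$ stays in one closed quadrant, and $|G|^2\ge|F(0)|^2+\tau^2$. Since $F'=i\epsilon g'$,
$$|F-G|\le\tau/4\le|G|/4.$$
Hence $|F|\ge\frac34|G|\ge\frac34|F(0)|$, and $\arg F$ differs from its initial value by at most $\frac\pi2+\arcsin\frac14<2$.

The solution therefore remains in $X$. Its speed is bounded there, so it exists for all $\tau\ge0$. It tends to infinity because $|F|\to\infty$. By (0.2) and (1.1), the length of its image is
$$\int_0^\infty2\sinh w\,d\tau\le\frac{16C_1}{9}\int_0^\infty\frac{d\tau}{|F(0)|^2+\tau^2}=\frac{8\pi C_1}{9}\,e^{-s(t_0)}.\qquad\square$$

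Now let $\phi=P\exp(Q)$, where $Q$ is a monic polynomial of degree $n\ge1$ and $P\not\equiv0$ is entire of order $\rho<n$. Away from the origin we use the local coordinate $t$ and the functions $\psi$ and $s$ given by
$$t=\frac{z^n}2,\qquad \Phi=\psi\,dt^2,\qquad \psi=\frac{4P\exp(Q)}{n^2z^{2n-2}},\qquad s=\tfrac12\log|\psi|.$$
The element of $\Phi$-length is $e^s|dt|$. Since $\rho<n$,
$$s\le\operatorname{Re}t+o(|t|)\quad\text{as }z\to\infty.\tag{1.2}$$

**Lemma 1.2.** *Let $0<\beta<\alpha<\pi/n$, and suppose that $P$ has no zeros in $\{|z|>R_0,\ |\arg z-\theta_0|<\alpha\}$. Let $g$ be a branch of $\frac12\log\psi$ there. Then*
$$\frac{dg}{dt}=1+o(1),\qquad g=t+o(|t|),$$
*uniformly as $z\to\infty$ in $|\arg z-\theta_0|\le\beta$.*

*Proof.* Let $\kappa=\lfloor\rho\rfloor\le n-1$, and let $a$ run over the nonzero zeros of $P$, with multiplicity. By Hadamard's factorization theorem, $\sum|a|^{-\kappa-1}<\infty$ and
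$$\frac{P'}{P}=\frac mz+Q_0'(z)+z^\kappa\sum_a\frac1{a^\kappa(z-a)},$$
where $m\ge0$ and $Q_0$ is a polynomial of degree at most $\kappa$. For large $z$ in the smaller sector we have $|z-a|\ge c|a|$ for all $a$, with a fixed $c>0$. So the sum tends to $0$ by dominated convergence, and $P'/P=o(|z|^{n-1})$. Consequently
$$\frac{dg}{dt}=\frac{Q'+P'/P-(2n-2)/z}{nz^{n-1}}\longrightarrow1.$$
Integration along rays gives the second assertion. $\square$

**Theorem 1.1** ([A-T-W, Theorem 1.1]). *Let $h$ be a harmonic embedding of $\mathbb C$, complete or not, with Hopf differential $P\exp(Q)\,dz^2$ as above. If $P$ has no zeros in $\{|z|>R_0,\ |\arg z|<\delta\}$ for some $R_0,\delta>0$, then $h$ is not surjective.*

*Proof.* By Lemma 1.2, we have $|g'-1|\le\frac14$ and $g=t+o(|t|)$ on some sector $U=\{|t|>T,\ |\arg t|<\theta\}$ with $0<\theta<\pi/2$. Take $t_0$ real and large. On the set $X$ of Lemma 1.1, the first inequality gives $|t|\ge t_0/2$, and the second then gives $|\arg t|\le\theta/2$. So that lemma applies. It yields a path tending to infinity whose image has finite length. $\square$

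## §2 Completeness and quasi-conformality

Throughout this section $h$ is an arbitrary complete harmonic embedding of $\mathbb C$. Note that $\phi\not\equiv0$ by Liouville's theorem. Let $B(z,L)$ denote the $\lambda$-ball with center $z$ and radius $L$.

The surface $(\mathbb C,\lambda)$ is complete and simply connected, with curvature in $[-1,0]$. By the usual comparison theorem, in geodesic polar coordinates about any point we have
$$\lambda=dr^2+J^2d\theta^2,\qquad r\le J\le\sinh r,\qquad 1\le r\Delta_\lambda r\le r\coth r.\tag{2.1}$$
In particular, unit balls have area at least $\pi$.

We use Harnack's inequality in the following form [G-T, Theorem 8.20]. If $u\ge0$ solves a uniformly elliptic equation $\partial_i(a^{ij}\partial_ju)=cu$ on a closed Euclidean disk of radius $4r_0$, then $\sup u\le C\inf u$ on the concentric disk of radius $r_0$. The constant $C$ depends only on $r_0$, the ellipticity bounds and $\sup|c|$.

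**Lemma 2.1.** *For all $L,\epsilon>0$ there is $\eta>0$ such that $w(z)\le\eta$ implies $w\le\epsilon$ on $B(z,L)$.*

*Proof.* We first show that $w$ is large near the zeros of $\phi$. Let $r$ be the $\lambda$-distance from a zero $a$, and consider
$$f=w+\tfrac14\log r-\tfrac12r^2\qquad\text{on }\{r\le1\}.$$
Near $a$ we have $w\ge-\frac12\log r-O(1)$. So $f$ tends to $+\infty$ at every zero of $\phi$, including $a$. Elsewhere, (2.1) gives
$$\Delta_\lambda\log r\le\frac{r\coth r-1}{r^2}\le\frac13,\qquad \Delta_\lambda\frac{r^2}2\ge2,$$
and so $\Delta_\lambda f\le1+\frac1{12}-2<0$ by (0.1). Thus $f$ takes its minimum on $\{r=1\}$, where $f\ge-\frac12$. It follows that $w>1$ wherever $r<e^{-6}$.

Now suppose $w(z)\le1$. Then $B(z,e^{-6})$ contains no zero of $\phi$, and on this ball
$$\Delta_\lambda w=cw,\qquad c=\frac{1-e^{-4w}}w\in(0,4).$$
By (2.1), in normal coordinates at $z$ this is an equation of divergence form with absolute bounds on its ellipticity and coefficients. With $r_0=e^{-6}/5$, Harnack's inequality gives an absolute constant $C\ge1$ such that
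$$w(z)\le1\quad\Longrightarrow\quad w\le Cw(z)\ \text{ on }B(z,r_0).$$
Iterating along geodesics from $z$, we see that $\eta=C^{-N}\min(\epsilon,1)$ works for any integer $N>L/r_0$. $\square$

The first consequence is that $h$ is quasi-conformal on any set at bounded $\Phi$-distance from infinity.

**Corollary 2.1.** *For every $M>0$ there is $\eta>0$ such that $w(z)>\eta$ whenever some path from $z$ to infinity has $\Phi$-length at most $M$.*

*Proof.* Apply Lemma 2.1 with $L=3M$ and $\epsilon=1$. The path must leave $B(z,3M)$, by completeness. If $w(z)\le\eta$, its $\Phi$-length would be at least $3M/e>M$. $\square$

**Corollary 2.2.** *Suppose that $z_j\to\infty$ and $h(z_j)\to p\in\overline\Omega$. If some neighborhood of $p$ in the closed disk meets $\Omega$ in a set of finite hyperbolic area, then $w(z_j)\to0$.*

*Proof.* Otherwise we may pass to a subsequence for which $w(z_j)>\epsilon>0$ and the balls $B(z_j,1)$ are disjoint. By Lemma 2.1 with $L=1$, we have $w>\eta$ on all these balls. Their images are disjoint, and each has area at least $\pi(1-e^{-4\eta})$. The $j$-th image lies within distance $2$ of $h(z_j)$, so all but finitely many of the images lie in the given neighborhood of $p$. This is a contradiction. $\square$

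The next statement is known from [C-T, Theorem 4.8] and [Wn]. It also follows quickly from what we have just proved.

**Proposition 2.1.** *The set $\overline\Omega$ is the convex hull of $A$, and $\Omega$ is its interior.*

*Proof.* Let $q\in\mathbb H^2$ be a boundary point of $\Omega$. We claim that the boundary contains a complete geodesic through $q$.

Take $z_j\to\infty$ with $h(z_j)\to q$. By Corollary 2.2 and Lemma 2.1, $w\to0$ uniformly on $B(z_j,L)$ for every $L$. For large $j$ this ball contains no zeros, and in it $\Phi$-lengths are at least $1/e$ times $\lambda$-lengths. So the exponential map of the flat metric $|\phi||dz|^2$ gives a holomorphic map
$$f_j:\{|x+iy|<L/3\}\to B(z_j,L),\qquad f_j(0)=z_j,\qquad f_j^*\Phi=(dx+i\,dy)^2.$$
The functions $w_j=w\circ f_j$ and $\Delta w_j=2\sinh2w_j$ tend to $0$ uniformly. Hence $\nabla w_j\to0$ locally uniformly, by the interior gradient estimate for Poisson's equation.

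By (0.2), the curves $x\mapsto h(f_j(x))$ have speed $2\cosh w_j\to2$ and geodesic curvature of absolute value $|\partial_yw_j|/(2\cosh w_j)\to0$. As $L$ is arbitrary, a subsequence converges to a complete geodesic $\gamma$ through $q$. For fixed $x$ we have $f_j(x)\to\infty$ by completeness, so $\gamma\subset\overline\Omega\setminus\Omega$. This proves the claim.

Being connected, $\Omega$ lies in one of the open half-planes bounded by $\gamma$. Hence no geodesic segment with endpoints in $\Omega$ passes through $q$. Since $q$ was arbitrary, $\Omega$ is convex. In the Klein model, $\overline\Omega$ is therefore a compact convex set with interior $\Omega$. By the claim it has no extreme point in $\mathbb H^2$, so it is the convex hull of $A$. $\square$

## §3 The image when the Hopf differential is $P\exp(Q)\,dz^2$

We now combine the two preceding sections. Let $h$ be a harmonic embedding of $\mathbb C$ with Hopf differential $\Phi=P\exp(Q)\,dz^2$. The hypotheses of [A-T-W] are the following.

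1. $Q$ is a monic polynomial of degree $n\ge1$.
2. $P\not\equiv0$ is entire of order less than $n$.
3. For some $R_0>0$ and $0<\delta<\frac\pi{2n}$, the function $P$ has no zeros in the sectors
$$\Big\{|z|>R_0,\ \ \Big|\arg z-\frac{2k\pi}n\Big|<\frac\pi{2n}+\delta\Big\},\qquad 0\le k\le n-1.$$

For $0\le k\le n-1$, let $L_k$ be the ray from the origin with argument $(2k+1)\pi/n$. On it $t=z^n/2$ is real and nonpositive, so $L_k$ has finite $\Phi$-length by (1.2).

**Lemma 3.1.** *There are $R,M>0$ such that every $z$ with $|z|\ge R$ has at least one of the following properties.*

(a) *There is a path from $z$ to infinity which meets none of the rays $L_k$, and whose image has length less than $\frac12$.*

(b) *There is an arc of the circle of radius $|z|$ about the origin which joins $z$ to some $L_k$ and has $\Phi$-length at most $M$.*

*Moreover,* (a) *holds if $|z|\ge R$ and $z^n>0$.*

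*Proof.* Put $\theta_1=\frac\pi2+\frac{n\delta}2$, so that $\frac\pi2<\theta_1<\frac{3\pi}4$. The domain $U=\{|t|>T,\ |\arg t|<\theta_1\}$ corresponds to $n$ sectors in the $z$-plane, none of which meets a ray $L_k$. By Lemma 1.2 we can fix $T$ so that $|g'-1|\le\frac14$ on each of them.

By (1.2), $s$ is bounded above on the part of $U$ within distance $2$ of $\partial U$. Fix $b>0$ such that $b-1$ exceeds this bound and $C_0e^{-b}<\frac12$. Lemma 1.1 then gives (a) at every point of the $n$ sectors where $s\ge b$.

By Lemma 1.2 and (1.2), there are $c>0$ and $R$, with $R^n>2T$, such that for $|z|\ge R$
$$s\ge b\ \ \text{ if }|\arg t|\le\tfrac\pi4,\qquad\qquad s\le-c|t|\ \ \text{ if }\theta_1\le|\arg t|\le\pi.$$
This proves the last assertion. It remains to prove (b) when $|z|\ge R$ and $s(z)<b$, in which case $|\arg t|>\pi/4$.

Move from $z$ along its circle so that $|\arg t|$ increases to $\pi$. The arc ends on some $L_k$. As long as $|\arg t|<\theta_1$, its unit tangent $\nu$ in the $t$-plane satisfies $\operatorname{Re}\nu\le-1/\sqrt2$. The derivative of $s$ along the arc is then
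$$\operatorname{Re}(g'\nu)\le-\tfrac1{\sqrt2}+\tfrac14<-\tfrac13.$$
So this part of the arc has $\Phi$-length $\int e^s|dt|\le3e^b$. The remaining part has $\Phi$-length at most $\pi|t|e^{-c|t|}\le\pi/c$. $\square$

**Theorem 3.1** ([A-T-W, Theorem 3.1]). *Let $h$ be an orientation preserving harmonic diffeomorphism from $\mathbb C$ into $\mathbb H^2$ for which $|\partial h|^2|dz|^2$ is complete. Suppose that its Hopf differential $P\exp(Q)\,dz^2$ satisfies hypotheses 1–3. Then $\overline{h(\mathbb C)}$ is the convex hull of a countable set $A\subset\partial\mathbb H^2$ which has exactly $n$ accumulation points.*

*Proof.* A subset of the circle with finitely many accumulation points is countable. By Proposition 2.1, it is therefore enough to count the accumulation points of $A=\overline\Omega\cap\partial\mathbb H^2$.

Let $E_k$ be the set of $z$ with $|z|\ge R$ that are joined to $L_k$ by an arc, possibly trivial, as in (b). The whole arc then lies in $E_k$, so $E_k\cap\{|z|\ge r\}$ is connected for every $r\ge R$. Put
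$$E=\{|z|\le R\}\cup E_0\cup\dots\cup E_{n-1}.$$
The rays $L_k$ have finite $\Phi$-length, so the points of $E$ are joined to infinity by paths of bounded $\Phi$-length. Corollary 2.1 gives
$$w\ge\eta>0\quad\text{on }E.\tag{3.1}$$
Points outside $E$ have property (a). Hence
$$\text{if $\Omega$ contains the hyperbolic disk of radius $\tfrac12$ about $q$, then }h^{-1}(q)\in E.\tag{3.2}$$

*Step 1. The set $A$ contains no arc.*

Otherwise $\Omega$ contains a half-plane, by Proposition 2.1. By (3.2) there is then a polar rectangle $S=\{re^{i\theta}:r_1\le r<1,\ \theta\in I\}\subset\Omega$ with $h^{-1}(S)\subset E$. By (3.1), $h^{-1}$ has dilatation at most $\coth\eta$ on $S$.

Let $u(z)=\log\log(e+|z|^2)$. With Euclidean gradients and areas,
$$\int_S|\nabla(u\circ h^{-1})|^2\le\coth\eta\int_{\mathbb C}|\nabla u|^2<\infty.$$
By Fubini's theorem and the Cauchy–Schwarz inequality, $u\circ h^{-1}$ is bounded on almost every radial segment of $S$. This is impossible, because $h^{-1}(re^{i\theta})\to\infty$ as $r\to1$.

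*Step 2. As $z\to\infty$ in $E_k$, $h(z)$ converges to an accumulation point $p_k$ of $A$.*

The cluster set
$$K_k=\bigcap_{r\ge R}\overline{h(E_k\cap\{|z|\ge r\})}$$
is a decreasing intersection of nonempty compact connected sets. So it is nonempty and connected.

Let $p\in K_k$. By (3.1) and Corollary 2.2, every neighborhood of $p$ meets $\Omega$ in a set of infinite area. Thus $p\notin\mathbb H^2$, and so $p\in A$. If $p$ were isolated in $A$, then $\Omega$ would lie between two geodesics ending at $p$, and would have finite area near $p$. Hence $K_k$ consists of accumulation points of $A$. As a connected subset of $A$, it is a single point by Step 1.

*Step 3. Every accumulation point $p$ of $A$ is one of the $p_k$.*

Choose triples of distinct points of $A$ converging to $p$. By Proposition 2.1, the open ideal triangles which they span lie in $\Omega$. The inscribed disk of an ideal triangle has radius $\frac12\log3>\frac12$. By (3.2), the centers $q_j$ of these disks satisfy $h^{-1}(q_j)\in E$.

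Since $q_j\to p$, the points $h^{-1}(q_j)$ tend to infinity, and infinitely many of them lie in one $E_k$. So $p=p_k$.

*Step 4. The points $p_0,\dots,p_{n-1}$ are distinct.*

Suppose that $p_j=p_k=p$ with $j\ne k$. Then $\Gamma=h(L_j\cup L_k)\cup\{p\}$ is a Jordan curve. Its inside $D$ lies in $\Omega$, by Proposition 2.1. Hence $\overline D\subset\Omega\cup\{p\}$.

The rays $L_j$ and $L_k$ divide $\mathbb C$ into two sectors. Their images are connected and cover $\Omega\setminus\Gamma$, so one of the images lies in $D$. The corresponding sector contains a point with $|z|\ge R$ and $z^n>0$, and therefore contains a path as in (a). The image of this path converges to a point of $\overline D$ which lies in $\mathbb H^2\setminus\Omega$. This contradicts $\overline D\subset\Omega\cup\{p\}$, since $p\in\partial\mathbb H^2$.

By Steps 2–4, the set $A$ has exactly $n$ accumulation points. $\square$

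A substitution $z\mapsto cz$ makes any nonconstant polynomial monic, and hypothesis 3 is automatic when $P$ is a nonzero polynomial. So we also recover the following.

**Corollary 3.1** ([A-T-W, Corollary 3.1]). *Let $P\not\equiv0$ and $Q$ be polynomials with $\deg Q=n\ge1$. If $h$ is a complete harmonic embedding of $\mathbb C$ with Hopf differential $P\exp(Q)\,dz^2$, then $h(\mathbb C)$ is the interior of the convex hull of a countable closed subset of $\partial\mathbb H^2$ with exactly $n$ accumulation points.*
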